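# Beyond Periodic Rational Eigenvalues: Complete Complexity Analysis of Integer Loops

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lommen, Meyer, and Giesl proved that polynomial runtime bounds are computable for terminating solvable loops whose eigenvalues are roots of rational numbers, and that termination of such loops is decidable if they are linear. We study arbitrary algebraic eigenvalues. Every terminating linear loop over $\mathbb Z^d$ with a conjunctive guard has a computable runtime bound of degree $\max\{1,\lfloor d/2\rfloor\}$, and this degree is optimal. For arbitrary guards and solvable updates, we compute polynomial bounds whenever the exponentials that carry a polynomial factor in the closed form have *periodic Perron* bases. Termination of linear loops is decidable if all eigenvalues are periodic Perron, while any other eigenvalue lets linear loops encode Hilbert's tenth problem over a number field. By recent results on that problem, termination of linear loops with disjunctions in the guard is undecidable.

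**Keywords:** Complexity Analysis · Runtime Bounds · Size Bounds · Decidability · Solvable Loops

## 1 Introduction

A technique for complexity analysis is *complete* for a class of loops if it finds a bound for every terminating loop of the class. Hark, Frohn, and Giesl [12] gave such a technique for triangular weakly non-linear loops. Lommen, Meyer, and Giesl [17] extended it to *periodic rational solvable loops* (*prs-loops*), where every eigenvalue has a rational power.

This condition already excludes small linear loops. Consider the following loop with $y,z\in\mathbb Z^2$ and $A=\left(\begin{smallmatrix}0&-1\\1&3\end{smallmatrix}\right)$:

$$\textbf{while } 2y_1+3y_2>0\ \wedge\ 2z_1+3z_2>0\ \textbf{ do } (y,z)\leftarrow(A(y-z),\,Az). \tag{1}$$

Its eigenvalues are $(3\pm\sqrt5)/2$. We will see that it terminates and that its worst-case runtime is quadratic, whereas terminating linear prs-loops have at most linear runtime. The cause is that the leading coefficient of a closed form can be non-zero and yet very small.

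A second difficulty appears in the loop

$$\textbf{while } w>0\wedge(z_2\ge w\vee -z_2\ge w)\ \textbf{ do } (z_1,z_2,w)\leftarrow(3z_1-4z_2,\ 4z_1+3z_2,\ 5w). \tag{2}$$

The bounds of [12, 17] estimate the time after which the truth value of the guard no longer changes. Loop (2) rotates by an irrational angle, so in general there is no such time.

We overcome both difficulties. The decisive property of an eigenvalue turns out to be whether a conjugate *of maximal modulus* has a *real* power. We call such algebraic integers *periodic Perron*.

**Structure of the Paper:** Sect. 2.1 analyzes closed forms. Sect. 2.2–2.4 derive runtime bounds for three classes of loops, and Sect. 2.5 adds size bounds and collects the results. Sect. 3 proves limits for further extensions. Sect. 4 discusses related work.

**New Contributions Compared to [17]:**

- We extend the results on termination and runtime to *pp-loops*. These include all solvable loops whose eigenvalues all have a real power.
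- For linear loops with conjunctive guards, we remove every condition on the eigenvalues and determine the optimal degree of the runtime bound.
- We obtain polynomial bounds for *tame* loops. These include all pp-loops and all loops with a diagonalizable update $x\leftarrow Ax$ and an arbitrary polynomial guard.
- We reduce Hilbert's tenth problem over number fields to non-termination of linear loops.

**Main Completeness Results:** Let $\|x\|=\max\{2,|x_1|,\dots,|x_d|\}$. The classes of loops and the parameters $e$ and $\delta$ are introduced in Def. 2.1 and 2.4. Every prs-loop is a pp-loop with $\delta\le1$.

**Theorem 1.1 (Completeness Results for Loops).**

- (a) *Termination is decidable for linear pp-loops.*
- (b) *For every terminating loop that is tame or conjunctive linear, one can compute a polynomial runtime bound and a finite size bound.*
- (c) *For every terminating loop that is a pp-loop or conjunctive linear, one can compute a runtime bound $C\cdot(\|x\|^{e\delta}+\log\|x\|)$. If $\delta=0$, then this bound is logarithmic and the size bound is polynomial.*
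- (d) *For linear loops with $d$ variables, the bound in (c) is in $\mathcal O(\|x\|^{\max\{1,\lfloor d/2\rfloor\}})$. This exponent is optimal for every $d$.*

**Theorem 1.2 (Limits of Completeness).**

- (a) *Let $\lambda$ be an algebraic integer that is not periodic Perron. There is a real number field $F$ such that Hilbert's tenth problem over $F$ reduces to non-termination of linear loops with an update $x\leftarrow Ax$, where $A$ is diagonalizable and its eigenvalues are the conjugates of $\lambda$. For $\lambda=2+\mathrm i$ we have $F=\mathbb Q$.*
- (b) *There is a linear loop with five variables that has no polynomial runtime bound, and that terminates iff the following holds for $\gamma=(3+4\mathrm i)/5$:*

$$\inf_{n\in\mathbb N}\big|\operatorname{Im}((y+nz)\gamma^n)\big|=0\quad\text{for all }y,z\in\mathbb Z[\mathrm i]. \tag{3}$$

Together with the preprints [5, 20], part (a) shows that termination of linear loops is undecidable (Cor. 3.3). No other result below depends on these preprints.

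We do not settle whether *every* terminating solvable loop has polynomial runtime. However, (3) holds for almost every $\gamma$ on the unit circle. By part (b), a positive answer would prove that $(3+4\mathrm i)/5$ is an exception.

## 2 Runtime and Size Bounds for Solvable Loops

We use the loops of [17]. Negations in guards are only a convenience, since over $\mathbb Z$ they can be eliminated.

**Definition 2.1 (Loops).** A *loop* $L=(\varphi,\eta)$ has a polynomial *update* $\eta:\mathbb Z^d\to\mathbb Z^d$ with integer coefficients. Its *guard* $\varphi$ is a Boolean combination of atoms $g>0$, where $g$ ranges over a finite set $G\subseteq\mathbb Z[x_1,\dots,x_d]$.

- $L$ is *solvable* if the variables can be split into blocks $S_1,\dots,S_l$ such that $x_{S_i}$ is updated to $A_ix_{S_i}+p_i$. Here $A_i$ is an integer matrix and $p_i$ is a vector of polynomials in the variables of later blocks. The *eigenvalues* of $L$ are those of the $A_i$.
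- $L$ is *linear* if $\eta(x)=Ax+a$ and all $g\in G$ are affine. It is *conjunctive linear* if moreover $\varphi=\bigwedge_{g\in G}g>0$.

Let $\operatorname{rc}(x)\in\mathbb N\cup\{\infty\}$ be the least $n$ such that $\eta^n(x)$ violates $\varphi$. The loop *terminates* if $\operatorname{rc}(x)<\infty$ for all $x\in\mathbb Z^d$. A *runtime bound* is an upper bound on $\operatorname{rc}(x)$. A *size bound* is an upper bound on $\|\eta^n(x)\|$ for all $n\le\operatorname{rc}(x)$.

Every $\eta^n(x)$ is itself a possible initial state. So if $L$ terminates, then *every orbit violates the guard infinitely often*.

In this section, $C$ denotes positive integers that can be computed from $L$ and may differ between occurrences. As $\|x\|\ge2$, constant factors can be absorbed into $\|x\|^C$. Logarithms have base 2.

### 2.1 Closed Forms

Closed forms for solvable loops are well known [16, 17]. We also need their behavior under conjugation.

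**Lemma 2.2 (Closed Forms).** *For a solvable update $\eta$ and an integer polynomial $g$, one can compute $n_0\ge1$ and a finite sum with*

$$g(\eta^n(x))=\sum_{b,k}c_{g,b,k}(x)\,n^kb^n\qquad\text{for all }n\ge n_0.$$

*The numbers $b$ are non-zero, possibly empty products of eigenvalues, and thus algebraic integers. The $c_{g,b,k}$ are polynomials over $\mathbb Q(b)$, and $\tau(c_{g,b,k})=c_{g,\tau(b),k}$ for every automorphism $\tau$ of $\overline{\mathbb Q}$.*

*If $g$ and $\eta(x)=Ax+a$ are affine, then so are the $c_{g,b,k}$. In that case $c_{g,b,k}\neq0$ implies that $\hat A=\left(\begin{smallmatrix}A&a\\0&1\end{smallmatrix}\right)$ has a Jordan block for $b$ of size greater than $k$.*

*Proof.* Starting with the last block, give the variables of each $S_i$ a common positive integer weight that exceeds the weighted degree of $p_i$. Then $h\mapsto h\circ\eta$ acts by an integer matrix on the polynomials whose weighted degree is at most that of $g$. Modulo terms of smaller weighted degree, it is the substitution $x_{S_i}\mapsto A_ix_{S_i}$. So its eigenvalues are products of eigenvalues of $L$. In the affine case, use the action on affine polynomials, which is given by the transpose of $\hat A$.

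The Jordan form of this matrix yields the formula. The sequences $n^kb^n$ are linearly independent, so the coefficients are unique. Applying $\tau$ to the formula gives the claim on conjugates, and hence that $c_{g,b,k}$ is defined over $\mathbb Q(b)$. ∎

**Definition 2.3 (Periodic Perron Numbers).** A conjugate of an algebraic integer $\lambda$ is *dominant* if it has maximal modulus among the conjugates of $\lambda$. We call $\lambda$ *periodic Perron* if $\beta^p\in\mathbb R$ for some dominant conjugate $\beta$ and some $p\ge1$.

For any $p\geq1$, $\lambda$ is periodic Perron iff $\lambda^p$ is.

**Definition 2.4 (pp-Loops, Tame Loops).** Let $L$ be solvable. A number $b$ is a *base* of $L$ if $c_{g,b,k}\ne0$ for some $g\in G$ and some $k$. It is *repeated* if this holds for some $k\ge1$.

- $L$ is a *pp-loop* if all bases are periodic Perron.
- $L$ is *tame* if all repeated bases are periodic Perron.

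Let $e$ be the maximum of 1 and the degrees of the $c_{g,b,k}$. Let $\delta$ be the maximum of $\min_{p\ge1}[\mathbb Q(b^p):\mathbb Q]$ over all repeated bases $b$, where $\delta=0$ if there are none.

**Example 2.5.** If every eigenvalue has a real power, then so does every base. The set of bases is closed under conjugation, so $L$ is a pp-loop. This covers prs-loops, where $\delta\le1$, and Loop (1), where $\delta=2$.

A linear loop is a pp-loop as soon as its eigenvalues are periodic Perron. For instance, this holds for all three roots of $X^3-X-1$. Loop (2) is not a pp-loop, but it is tame, as it has no repeated base.

The logarithmic bounds of [17] concern *strict* prs-loops. There, after chaining, no base occurs in two summands of the same closed form. Such a chained loop has $\delta=0$. Indeed, if $k\ge1$ is maximal with $c_{g,b,k}\neq0$, then $c_{g,b,k-1}\circ\eta=b\,(c_{g,b,k-1}+k\,c_{g,b,k})$, which forces $c_{g,b,k-1}\ne0$.

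Next we eliminate roots of unity. Let $B$ be a finite set of non-zero algebraic integers that is closed under conjugation. We call $B$ *normalized* if the multiplicative group $\Gamma$ generated by all $b$ and $|b|$ with $b\in B$ is torsion-free. Part (c) of the next lemma is a form of a theorem of Boyd [6].

**Lemma 2.6 (Normalized Sets).**

- (a) *One can compute $p\ge1$ such that $\{b^p\mid b\in B\}$ is normalized.*

*Now let $B$ be normalized, let $b\in B$, and let $\rho$ be the modulus of the dominant conjugates of $b$.*

- (b) *Either $\rho>1$ or $b=1$. All powers $b^p$ with $p\ge1$ have the same degree.*
- (c) *If $b$ is periodic Perron, then $\rho$ is its only dominant conjugate.*

*Proof.* (a) Let $p$ be the number of roots of unity in the number field generated by $\Gamma$.

(b) If $\rho\le1$, then $b$ is a root of unity by Kronecker's theorem, so $b=1$. As $\Gamma$ is torsion-free, distinct conjugates have distinct $p$-th powers.

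(c) If a dominant conjugate $\beta$ has a real power, then $\beta/\rho\in\Gamma$ is a root of unity, so $\beta=\rho$. Thus $\rho$ is a conjugate of $b$. Suppose that there is another dominant conjugate $\beta$. Then $\beta\ne\bar\beta$ and $\rho^2=\beta\bar\beta$.

The free abelian group $\Gamma$ has a total order that is compatible with multiplication. Let $\beta_0$ be the largest dominant conjugate in this order, and choose $\tau$ with $\tau(\rho)=\beta_0$. Then $\beta_0^2=\tau(\beta)\tau(\bar\beta)$. Comparing moduli shows that both factors are dominant. They are distinct, so their product is smaller than $\beta_0^2$ in the order, a contradiction. ∎

As in [17], *chaining* replaces $L$ by $L_p=(\bigwedge_{j<p}\varphi\circ\eta^j,\ \eta^p)$. Its runtime is $\lfloor\operatorname{rc}(x)/p\rfloor$, and its closed forms result from substituting $pn+j$ for $n$. So every (repeated) base of $L_p$ is the $p$-th power of a (repeated) base of $L$. Chaining preserves all our classes of loops and increases neither $e$ nor $\delta$.

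Therefore, *when proving upper bounds and decidability, we assume that the set $B$ of bases is normalized*. We write

$$T(x)=\|x\|^{e\delta}+\log\|x\|.$$

**Definition 2.7 (Leading Part).** Let $x\in\mathbb Z^d$, $g\in G$, and $u(n)=g(\eta^n(x))$. We call $g$ *null* at $x$ if all $c_{g,b,k}(x)$ vanish. Otherwise, let $(\rho,k)$ be the lexicographically largest pair $(|b|,k)$ with $c_{g,b,k}(x)\ne0$. For $|b|=\rho$, put $c_b=c_{g,b,k}(x)$, which is 0 if $b\notin B$. We define

$$B^*=\{b\mid |b|=\rho,\ c_b\ne0\},\qquad m=\max_{b\in B^*}|c_b|,\qquad v(n)=\sum_{b\in B^*}c_b\,(b/\rho)^n\in\mathbb R.$$

We add an index $g$ to these objects where necessary.

**Lemma 2.8 (Dominance of the Leading Part).** *Let $g$ be non-null at $x$.*

- (a) *Either $\rho>1$ or $B^*=\{1\}$. Every periodic Perron element of $B^*$ equals $\rho$.*
- (b) *For a computable $\kappa\in(0,1)$ that only depends on $L$, and for all $n\ge n_0$,*

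$$\left|\frac{u(n)}{n^k\rho^n}-v(n)\right|\le m\left(\frac{Ck\,\|x\|^{e\delta}}{n}+\|x\|^C\kappa^n\right).$$

*In particular, the left-hand side is at most $m/8$ for all $n\ge C\,T(x)$.*

*Proof.* Let $b\in B^*$. By Lemma 2.2, $c_{g,b',k}(x)\ne0$ for all conjugates $b'$ of $b$. So $b$ is dominant, and (a) follows from Lemma 2.6.

For (b), note that all coefficients of the closed form have modulus at most $C\|x\|^e$. A fixed integer multiple of $c_b$ is a non-zero algebraic integer of $\mathbb Q(b)$, so its norm has modulus at least 1. Hence $|c_b|\ge C^{-1}\|x\|^{-e(\deg b-1)}$, and every coefficient has modulus at most $Cm\|x\|^{e\deg b}$.

After division by $n^k\rho^n$, the summands whose base has modulus less than $\rho$ therefore contribute at most $m\|x\|^C\kappa^n$. The other summands outside the leading part have a base of modulus $\rho$ and an exponent less than $k$. They exist only if $k\ge1$. Then $b$ is repeated, so $\deg b\le\delta$ by Lemma 2.6(b), and they contribute at most $Cm\|x\|^{e\delta}/n$. ∎

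### 2.2 Runtime Bounds for pp-Loops

For pp-loops the leading part is constant. So the stabilization argument of [9, 12] applies, even though the closed forms may contain oscillating summands.

**Theorem 2.9 (pp-Loops).** *Every terminating pp-loop has a runtime bound $C\,T(x)$. Termination of linear pp-loops is decidable.*

*Proof.* If $g$ is non-null at $x$, then $B^*=\{\rho\}$ and $v(n)=c_\rho=\pm m$. By Lemma 2.8, $u(n)$ has the sign of $c_\rho$ for all $n\ge C\,T(x)$. If $g$ is null, then $u(n)=0$ for $n\geq n_0$. So the truth value of the guard is constant for $n\ge C\,T(x)$. If $L$ terminates, this value must be false, which proves the bound.

Moreover, $L$ is non-terminating iff the eventual signs satisfy $\varphi$ for some $x\in\mathbb Z^d$. List the $c_{g,b,k}$ with real $b>0$ in lexicographically decreasing order of $(b,k)$. The eventual sign of $g$ is the sign of the first entry that does not vanish at $x$, or 0 if there is none.

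For linear loops, these entries are affine forms with real algebraic coefficients. So we ask for an integer point in a computable finite union of convex semi-algebraic sets. Khachiyan and Porkolab [15] proved that it is decidable whether a convex semi-algebraic set contains an integer point. ∎

### 2.3 Runtime Bounds for Conjunctive Linear Loops

Now let $L$ be conjunctive linear, with arbitrary eigenvalues. We call $x\in\mathbb Z^d$ *positive* if every $g\in G$ is non-null at $x$ and satisfies $c_\rho>0$. We show that long runs start in positive states, and that a positive state gives rise to an infinite run from another state.

**Lemma 2.10 (Long Runs).** *If $\operatorname{rc}(x)>C\,T(x)$, then $x$ is positive.*

*Proof.* Compute $W\ge1$ such that

$$\frac{2}{W\,|1-b/b'|}\le\frac1{8|B|}$$

for all $b\in B$ and all $b'\in B\cup\{|b|\}$ with $b'\ne b$ and $|b'|=|b|$. Let $N$ be the threshold at the end of Lemma 2.8, rounded up, and assume $\operatorname{rc}(x)\ge N+W$. Let $\mathbb E$ denote the average over $N\le n<N+W$.

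Fix $g\in G$. For these $n$ we have $u(n)>0$. So $g$ is non-null and $v(n)\ge-m/8$, which implies $|v(n)|\le v(n)+m/4$. Summing geometric series gives

$$\big|\mathbb E[v(n)(\rho/b)^n]-c_b\big|\le m/8\qquad\text{for all }b\in B^*\cup\{\rho\}.$$

We use this once for a $b$ with $|c_b|=m$ and once for $\rho$:

$$\tfrac78m\ \le\ \mathbb E|v(n)|\ \le\ \mathbb E\,v(n)+\tfrac14m\ \le\ c_\rho+\tfrac38m.$$

Thus $c_\rho\ge m/2>0$. ∎

The idea of combining points of an orbit in order to suppress oscillation goes back to [7, 13, 24]. To stay in $\mathbb Z^d$, we use an explicit affine combination with integer weights.

**Lemma 2.11 (Positive States).** *If there is a positive state, then $L$ does not terminate.*

*Proof.* Let $x$ be positive. For $M\in\mathbb N$, define

$$R(X)=1+(X-1)(X+1)^M=\sum_jR_jX^j,\qquad x'=\sum_jR_j\,\eta^j(x)\in\mathbb Z^d.$$

Since $\sum_jR_j=R(1)=1$, affine maps commute with this combination. So for each $g\in G$ and $n\to\infty$,

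$$g(\eta^n(x'))=\sum_jR_j\,u(n+j)=n^k\rho^n\Big(\sum_{b\in B^*}R(b)\,c_b\,(b/\rho)^n+o(1)\Big).$$

If $B^*=\{1\}$, the last sum is $c_1>0$. Otherwise $\rho>1$, and $|b+1|<\rho+1$ for all $b\in B^*\setminus\{\rho\}$. Hence $R(b)/R(\rho)\to0$ for these $b$ as $M\to\infty$. For large $M$, the sum is thus at least $R(\rho)c_\rho/2>0$ for all $n$.

Choose $M$ large enough for all $g\in G$. Then the orbit of $x'$ violates the guard only finitely often. ∎

Together, the two lemmas prove the following.

**Theorem 2.12 (Conjunctive Linear Loops).** *Every terminating conjunctive linear loop has a runtime bound $C\,(\|x\|^\delta+\log\|x\|)$.*

The exponent cannot be lowered. Loop (1) is the case $\lambda=(3+\sqrt5)/2$ of the next construction.

**Theorem 2.13 (Optimality).** *For every $D\ge1$, there is a terminating conjunctive linear pp-loop with $2D$ variables and $\delta=D$ that has states $x_H$, $H\in\mathbb N_{\geq1}$, with $\|x_H\|\in\mathcal O(H)$ and $\operatorname{rc}(x_H)\in\Omega(H^D)$.*

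*Proof.* Take a totally real field of degree $D$ with embeddings $\sigma_1,\dots,\sigma_D$. Adding a large integer to an integral primitive element gives a generator $\lambda$ whose conjugates $\lambda_j=\sigma_j(\lambda)$ can be ordered as $\lambda_1>\dots>\lambda_D>0$. For $y,z\in\mathbb Z[\lambda]\cong\mathbb Z^D$, consider

$$\textbf{while }\operatorname{Tr}(y)>0\wedge\operatorname{Tr}(z)>0\ \textbf{ do }(y,z)\leftarrow(\lambda(y-z),\ \lambda z).$$

After $n$ steps, the state is $((y-nz)\lambda^n,\ z\lambda^n)$. So this is a pp-loop with $\delta=D$. If the second atom holds forever, then $z\ne0$, so $\sigma_1(z)\ne0$ and hence $\sigma_1(z)>0$. Then the first atom eventually fails. Thus the loop terminates.

Let $\Delta$ be the covolume of $\mathbb Z[\lambda]$ in $\mathbb R^D$. Minkowski's theorem gives $0\ne w\in\mathbb Z[\lambda]$ with $|\sigma_1(w)|\le\Delta H^{(1-D)/2}$ and $|\sigma_j(w)|\le H^{1/2}$ for $j\ge2$. Choose an integer $C$ with $C\ge\sum_{j\ge2}n(\lambda_j/\lambda_1)^n$ for all $n$. Let $x_H$ consist of $y=(C+1)H$ and $z=w^2$.

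All conjugates of $y$ and $z$ are in $\mathcal O(H)$, and hence so is $\|x_H\|$. The second atom always holds, as all conjugates of $z$ are positive. For $n<H^D/\Delta^2$, we also have

$$\operatorname{Tr}((y-nz)\lambda^n)\ge\lambda_1^n\,\big(y-n\sigma_1(z)-CH\big)\ge\lambda_1^n\,\big(H-n\Delta^2H^{1-D}\big)>0.\qquad∎$$

### 2.4 Runtime Bounds for Tame Loops

For tame loops we must locate a time at which the oscillating leading parts have the right signs. Let $\mathbb T$ be the complex unit circle. As $B$ is normalized, the numbers $b/|b|$ generate a free abelian group. Multiplicative relations between algebraic numbers are computable [19]. So we can compute a basis $\omega=(\omega_1,\dots,\omega_r)\in\mathbb T^r$ of this group, and vectors $\nu_b\in\mathbb Z^r$ with $b/|b|=\omega^{\nu_b}$.

We use two results from number theory.

- *Growth of recurrences* (Evertse, van der Poorten, and Schlickewei; see [10, Appendix] for a proof). Let $u(n)=\sum_bP_b(n)b^n$, where the $P_b$ are non-zero polynomials with algebraic coefficients, the $b$ are non-zero algebraic integers, and no quotient of two different $b$ is a root of unity. If $\rho=\max|b|>1$ and $\varepsilon>0$, then $|u(n)|\ge\rho^{(1-\varepsilon)n}$ for all large $n$.
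- *Baker's theorem* [2]. For multiplicatively independent algebraic numbers $\omega_1,\dots,\omega_r$, there is a computable $C$ with $|\omega^\nu-1|\ge\|\nu\|^{-C}$ for all $0\ne\nu\in\mathbb Z^r$.

The first result is ineffective, but its threshold will not enter our bounds. Its following consequence is known in similar forms, see [1, 21].

**Lemma 2.14 (Eventual Signs).** *If $g$ is non-null at $x$ and $k=0$, then $\operatorname{sign}u(n)=\operatorname{sign}v(n)\ne0$ for all large $n$.*

*Proof.* By Lemma 2.8, $u(n)/\rho^n-v(n)\in\mathcal O(\kappa^n)$. If $B^*=\{1\}$, then $v$ is a non-zero constant. Otherwise $\rho>1$, and we apply the growth theorem with $\rho^{-\varepsilon}>\kappa$. ∎

The next lemma combines Baker's theorem with the classical peak function proof of Kronecker's approximation theorem (cf. [11]).

**Lemma 2.15 (Hitting Times).** *Let $\zeta\in\mathbb T^r$ and $0<\varepsilon\le\frac12$. For every integer $N\ge\varepsilon^{-C}$, there is an $n\in[N,2N)$ with $|\omega_i^n-\zeta_i|\le\varepsilon$ for all $i$.*

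*Proof.* Let $M=\lceil C_1\varepsilon^{-3}\rceil$. Then $M\varepsilon^2\ge C_1^{2/3}M^{1/3}$. So for a suitable $C_1$ that only depends on $r$, we have $\exp(-M\varepsilon^2/4)<\frac12(2M+1)^{-r}$. On $\mathbb T^r$, consider

$$P(z)=\prod_i\Big|\frac{1+z_i/\zeta_i}2\Big|^{2M}=\prod_i\Big(1-\frac{|z_i-\zeta_i|^2}4\Big)^M.$$

This is a Laurent polynomial with exponents in $[-M,M]^r$. The moduli of its coefficients add up to 1, and its constant coefficient is at least $(2M+1)^{-r}$.

By Baker's theorem, the average of $P(\omega^n)$ over $[N,2N)$ is at least $(2M+1)^{-r}-2M^{C}/N$. For $N\ge4M^C(2M+1)^r$, some $n$ in this range therefore has $P(\omega^n)>\exp(-M\varepsilon^2/4)$. This is impossible if $|\omega_i^n-\zeta_i|>\varepsilon$ for some $i$. ∎

**Lemma 2.16 (Gap at Zero).** *Let $f:\mathbb R^d\to\mathbb R$ be given by a first-order formula over the reals with algebraic constants. One can compute $C$ such that $f(x)=0$ or $|f(x)|\ge\|x\|^{-C}$ for each $x\in\mathbb Z^d$.*

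*Proof.* Quantifier elimination describes the graph of $f$ by sign conditions on finitely many integer polynomials $P_i(x,t)$. For fixed $x$, these conditions define a single point. Hence $f(x)$ is a root of some $P_i(x,\cdot)$ that is not identically zero. For $x\in\mathbb Z^d$, this polynomial has integer coefficients of modulus at most $\|x\|^C$. So its non-zero roots have modulus at least $1/(1+\|x\|^C)$. ∎

**Theorem 2.17 (Tame Loops).** *Every terminating tame loop has a runtime bound $\|x\|^C$.*

*Proof.* Fix $x$. Let $G_0$ consist of the $g\in G$ that are non-null at $x$ with $k=0$. If $g$ is non-null with $k\ge1$, then all elements of $B^*$ are repeated, so $B^*=\{\rho\}$ by tameness. Hence for $g\notin G_0$, the sign of $u_g(n)$ is constant for $n\ge C\,T(x)$. If $G_0$ is empty, we conclude as in Thm. 2.9.

For $g\in G_0$, define a real-valued function on $\mathbb R^d\times\mathbb T^r$ by

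$$\Phi_g(y,z)=\sum_{b\in B,\ |b|=\rho_g}c_{g,b,0}(y)\,z^{\nu_b}.$$

Then $v_g(n)=\Phi_g(x,\omega^n)$.

The orbit of $x$ violates the guard infinitely often. Choose a violation $n^*\ge C\,T(x)$ that lies beyond the thresholds of Lemma 2.14. For $g\in G_0$, let $s_g\in\{1,-1\}$ be the common sign of $u_g(n^*)$ and $v_g(n^*)$. Put

$$f(y)=\max_{z\in\mathbb T^r}\ \min_{g\in G_0}\ s_g\,\Phi_g(y,z).$$

The point $z=\omega^{n^*}$ shows that $f(x)>0$. The function $f$ is determined by $G_0$, the $\rho_g$, and the $s_g$. These data range over a finite set that can be computed from $L$. Applying Lemma 2.16 to all possibilities gives $f(x)\ge\|x\|^{-C}$, where $C$ depends on neither $x$ nor $n^*$.

Let the maximum for $y=x$ be attained at $\zeta$. The functions $\Phi_g(x,\cdot)$ have Lipschitz constants at most $\|x\|^C$. So for $\varepsilon=\|x\|^{-C}$ with a suitable $C$, we have $s_g\Phi_g(x,z)\ge f(x)/2$ for all $g\in G_0$ whenever $\max_i|z_i-\zeta_i|\le\varepsilon$.

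Now take $N=\|x\|^C$, with $C$ so large that Lemma 2.15 applies, that the signs for $g\notin G_0$ are constant from $N$ on, and that

$$|u_g(n)/\rho_g^n-v_g(n)|<f(x)/2\qquad\text{for all }g\in G_0\text{ and }n\ge N.$$

The last condition can be met by Lemma 2.8(b), since $k=0$ and $m\le\|x\|^C$. Lemma 2.15 yields an $n\in[N,2N)$ with $\operatorname{sign}u_g(n)=\operatorname{sign}u_g(n^*)$ for all $g\in G$. So the guard is violated at time $n$, and $\operatorname{rc}(x)<2N$. ∎

**Example 2.18.** Loop (2) terminates, because the powers of $\gamma=(3+4\mathrm i)/5$ are dense in $\mathbb T$. So its runtime is polynomial.

It is not logarithmic, although $\delta=0$. Start in $(K,c,1)$ with $K\ge2$ and $1\le c\le K$. A violation at time $n$ means $|K\sin\alpha+c\cos\alpha|<1$, where $\alpha=n\arg\gamma$. This forces $|\cos\alpha|\ge\frac14$, so it holds for at most 8 values of $c$. Hence some $c$ yields a runtime of at least $K/8-1$.

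### 2.5 Size Bounds and Completeness

*Proof of Thm. 1.1.* Part (a) and the runtime bounds in (b) and (c) are Thm. 2.9, 2.12, and 2.17.

For size bounds we follow [17] and insert the runtime bound into the closed forms of the variables. Lemma 2.2, applied to $g=x_i$, gives $\|\eta^n(x)\|\le\|x\|^C2^{Cn}$ for $n\geq n_0$, and we can enlarge $C$ to cover $n<n_0$. So a runtime bound $\mathit{rb}$ yields the size bound $\|x\|^C2^{C\cdot\mathit{rb}}$. This is polynomial if $\mathit{rb}$ is logarithmic.

For (d), linear loops have $e=1$. A repeated base $b\ne1$ is a multiple root of the characteristic polynomial of $A$, so $2\deg b\le d$. Hence $\delta\le\max\{1,\lfloor d/2\rfloor\}$. For $d\ge2$, optimality follows from Thm. 2.13, with an unused variable if $d$ is odd. For $d=1$, use $\textbf{while }x>0\textbf{ do }x\leftarrow x-1$. ∎

The remaining statement of the completeness theorem for loops in [17] concerns prs-loops whose eigenvalues lie in the closed unit disk. It needs no extension: by Kronecker's theorem, every solvable loop with such eigenvalues is a prs-loop.

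## 3 Limits of Complete Techniques

### 3.1 Termination of Linear Loops

*Hilbert's tenth problem over a field $F$* asks whether a given polynomial with integer coefficients has a zero over $F$. We first show how a linear guard can express multiplication.

**Example 3.1.** Let all variables be Gaussian integers that are multiplied by $2+\mathrm i$ in each step. The directions of $(2+\mathrm i)^n$ are dense. So for $x\ne0$, the real parts of $x$ and $y$ have equal signs at all times iff $y/x\in\mathbb Q_{>0}$.

In this way, a guard can enforce $x_j=t_jx_0$ with $t_j\in\mathbb Q_{>0}$ on every infinite run. Now impose the same condition on $x_0+\mathrm ix_1$ and $x_2+\mathrm ix_3$. It states that $t_2+\mathrm it_3$ is a positive rational multiple of $1+\mathrm it_1$, i.e., that $t_3=t_1t_2$.

For the general case, fix an algebraic integer $\lambda$ that is not periodic Perron. Choose $p$ such that the conjugates of $\mu=\lambda^p$ form a normalized set. Let $K=\mathbb Q(\lambda)$, $E=\mathbb Q(\mu)$, and $h=[E:\mathbb Q]$. Let $\Sigma$ be the set of embeddings $\sigma:E\to\mathbb C$ for which $\sigma(\mu)$ is dominant, and let $\rho$ be the modulus of these $\sigma(\mu)$. None of them is real. Define

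$$F=\{t\in E\mid\sigma(t)\text{ is the same for all }\sigma\in\Sigma\}.$$

This is a subfield of $E$. As $\Sigma$ is closed under complex conjugation, the common value is real. So we regard $F$ as an ordered subfield of $\mathbb R$, and we have $\mu\notin F$.

**Lemma 3.2 (Testing Proportionality).** *There is a finite set $U\subseteq\mathbb Z[\mu]$ such that the following holds for all $x,y\in E$, where $\operatorname{Tr}=\operatorname{Tr}_{E/\mathbb Q}$.*

- (a) *If $x\ne0$ and $\operatorname{Tr}(a\mu^nx)\cdot\operatorname{Tr}(a\mu^ny)\ge0$ for all $a\in U$ and $n\in\mathbb N$, then $y/x\in F$.*
- (b) *If $y=tx$ with $t\in F_{>0}$, then $\operatorname{Tr}(a\mu^nx)$ and $\operatorname{Tr}(a\mu^ny)$ have the same sign for all $a\in U$ and all large $n$.*

*Proof.* As in Sect. 2.4, write $\sigma(\mu)/\rho=\omega^{\nu_\sigma}$ for $\sigma\in\Sigma$. The vectors $\nu_\sigma$ are distinct and non-zero. Choose $\ell\in\mathbb Z^r$ such that the integers $k_\sigma=\ell\cdot\nu_\sigma$ are distinct and non-zero as well. Note that $k_{\bar\sigma}=-k_\sigma$. Let $N=\max_\sigma k_\sigma$ and

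$$U=\Big\{\sum_{j<h}a_j\mu^j\ \Big|\ a_j\in\{0,\dots,4N\}\Big\}.$$

(a) For $\xi\in E$, the function $\Psi_\xi(w)=\sum_{\sigma\in\Sigma}\sigma(\xi)w^{k_\sigma}$ is real on $\mathbb T$ and has mean 0. By Lemma 2.15, for each $w\in\mathbb T$ a subsequence of $\omega^n$ converges to $(w^{\ell_1},\dots,w^{\ell_r})$. Along this subsequence, $\rho^{-n}\operatorname{Tr}(\xi\mu^n)\to\Psi_\xi(w)$ for every $\xi$. Hence $\Psi_{ax}\Psi_{ay}\ge0$ on $\mathbb T$.

For $a\ne0$, the function $\Psi_{ax}$ has finitely many zeros and mean 0, so it changes sign at some point. By continuity, $\Psi_{ay}$ vanishes there too. So $\Psi_{ax}$ and $\Psi_{ay}$ have a common zero for every $a\in U$, including $a=0$.

For $\beta\in\mathbb C^\Sigma$, let $P_\beta(w)=\sum_\sigma\beta_\sigma w^{k_\sigma+N}$. Put $t_\sigma=\sigma(y/x)$ and $t\beta=(t_\sigma\beta_\sigma)_\sigma$. Let $\mathcal R(\beta)$ be the resultant of $P_\beta$ and $P_{t\beta}$, both taken with formal degree $2N$. It is a polynomial of degree at most $4N$ in $\beta$. The linear map

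$$\mathbb C^h\to\mathbb C^\Sigma,\qquad(a_j)_j\mapsto\Big(\sigma(x)\sum_ja_j\sigma(\mu)^j\Big)_\sigma$$

is surjective, since $x\neq 0$ and the $\sigma(\mu)$ are distinct. We have shown that its composition with $\mathcal R$ vanishes on $\{0,\dots,4N\}^h$. So the composition vanishes identically, and hence so does $\mathcal R$.

Let $k_{\sigma_0}=-N$, so that $\beta_{\sigma_0}$ is the constant coefficient of $P_\beta$. Set $\beta_\sigma=1$ for all $\sigma\ne\sigma_0$. Then $P_\beta$ has degree exactly $2N$, so it shares a root with $P_{t\beta}$. This is also a root of $Q=P_{t\beta}-t_{\sigma_0}P_\beta$, and $Q$ does not depend on $\beta_{\sigma_0}$.

If $Q\ne0$, we could choose $\beta_{\sigma_0}$ such that $P_\beta$ vanishes at none of the finitely many roots of $Q$. Hence $Q=0$. This means that all $t_\sigma$ are equal, i.e., $y/x\in F$.

(b) The case $ax=0$ is trivial. Otherwise, clear denominators and apply Lemma 2.14 to the update $\xi\leftarrow\mu\xi$ on $\mathbb Z[\mu]$ and $g=\operatorname{Tr}$. For large $n$, the two traces have the signs of $\sum_{\sigma\in\Sigma}\sigma(a\mu^nx)$ and of $t$ times this sum, respectively. ∎

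*Proof of Thm. 1.2(a).* Given a polynomial equation with integer coefficients, replace each unknown by a difference of two new unknowns. Move the negative terms to the other side, add 1 to both sides, and introduce unknowns for all intermediate results. This yields a system $\mathcal S$ of equations $t_i+t_j=t_k$ and $t_it_j=t_k$ over $t_0,\dots,t_l$, where $t_0=1$.

Every solution of $\mathcal S$ in $F$ gives a solution of the original equation. Conversely, if that equation is solvable in $F$, then $\mathcal S$ is solvable in $F_{>0}$.

Our loop has variables $x_0,\dots,x_l\in\mathbb Z[\lambda]\cong\mathbb Z^{\deg\lambda}$ and multiplies each of them by $\lambda$. So its matrix is diagonalizable and has the required eigenvalues. Let $\xi\approx\xi'$ state that $\operatorname{Tr}_{K/\mathbb Q}(a\xi)$ and $\operatorname{Tr}_{K/\mathbb Q}(a\xi')$ have the same sign for all $a\in U$. The guard is the conjunction of

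- $x_0\ne0$, and $x_0\approx x_i$ for all $i$,
- $x_i+x_j=x_k$ for each equation $t_i+t_j=t_k$, and
- $x_0+\mu x_i\approx x_j+\mu x_k$ for each equation $t_it_j=t_k$.

This is a Boolean combination of linear inequations in the integer coordinates.

*From an infinite run to a solution.* Let $(x_i)_i$ start an infinite run. As $x_0\neq 0$ and the powers of $\lambda$ span $K$, there is an $s\ge0$ with $\operatorname{Tr}_{K/E}(\lambda^sx_0)\ne0$. Put $y_i=\operatorname{Tr}_{K/E}(\lambda^sx_i)$. For $a\in U$ and $\xi\in K$, we have

$$\operatorname{Tr}_{K/\mathbb Q}(a\lambda^{s+pn}\xi)=\operatorname{Tr}_{E/\mathbb Q}\big(a\mu^n\operatorname{Tr}_{K/E}(\lambda^s\xi)\big). \tag{4}$$

So Lemma 3.2(a) gives $t_i:=y_i/y_0\in F$. These numbers satisfy the additive equations by linearity.

For a multiplicative equation, note that $y_0+\mu y_i=y_0(1+\mu t_i)\ne0$, as $\mu\notin F$. The lemma gives $t_j+\mu t_k=c\,(1+\mu t_i)$ for some $c\in F$. Since 1 and $\mu$ are linearly independent over $F$, we get $c=t_j$ and $t_k=t_it_j$.

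*From a solution to an infinite run.* Take a solution in $F_{>0}$ and a positive integer $M$ such that all $x_i=Mt_i$ lie in $\mathbb Z[\lambda]$. Then $x_0\ne0$ and the additive conditions hold along the whole orbit.

Initially, every pair compared by $\approx$ has the form $(\xi,t\xi)$ with $t\in F_{>0}$. Apply (4) and Lemma 3.2(b) for each $s\in\{0,\dots,p-1\}$. This shows that the guard is violated only finitely often, so the loop does not terminate.

Finally, $F$ is a proper subfield of $\mathbb Q(\lambda)$. So $F=\mathbb Q$ for $\lambda=2+\mathrm i$. ∎

The preprint [20] proves that Hilbert's tenth problem over $\mathbb Q$ is undecidable. The preprint of Bhargava and Burungale proves this for every totally real number field [5, Thm. A and Cor. 1.1], and for every number field over which the abc conjecture holds [5, Cor. 1.4]. If $\deg\lambda$ is prime or at most 5, then the real field $F$ has degree at most 2, so it is totally real. With Thm. 1.1(a), we obtain the following.

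**Corollary 3.3 (Dichotomy for Termination).** *Let $\Lambda$ be a set of algebraic integers that is closed under conjugation and whose elements have prime degree or degree at most 5. Termination of linear loops with eigenvalues in $\Lambda$ is decidable iff all elements of $\Lambda$ are periodic Perron. In particular, it is undecidable for $\Lambda=\{2+\mathrm i,2-\mathrm i\}$. Under the abc conjecture for number fields, the condition on the degrees can be dropped.*

### 3.2 Runtime of Loops That Are Not Tame

We now add a Jordan block to Loop (2). For $y,z\in\mathbb Z[\mathrm i]$, $w\in\mathbb Z$, and $\lambda=3+4\mathrm i$, consider

$$\textbf{while }w>0\wedge(\operatorname{Im}y\ge w\vee-\operatorname{Im}y\ge w)\ \textbf{ do }(y,z,w)\leftarrow(\lambda(y+z),\ \lambda z,\ 5w). \tag{5}$$

*Proof of Thm. 1.2(b).* For $w>0$, the guard holds at time $n$ iff $|\operatorname{Im}((y+nz)\gamma^n)|\ge w$. As $y$ and $z$ can be scaled, (5) terminates iff (3) holds.

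Fix $D\ge1$. For all large $M$ and $K=M^3$, we construct a state $x$ with $\|x\|\le K^2$ and $\operatorname{rc}(x)>K^D$. This excludes every polynomial runtime bound. Write $\gamma=\exp(\mathrm i\pi\theta)$, and let $\langle t\rangle$ be the distance from $t$ to $\mathbb Z$.

*Step 1: There are few very good approximations of $\theta$.* Call a power of two $N\le K^D$ *exceptional* if $\langle q\theta\rangle\le4/(NM)$ for some integer $1\le q\le N/M$. Let $q_N$ be the least such $q$, and let $\mathcal Q$ be the set of all $q_N$.

If $q<q'$ are in $\mathcal Q$, then $\langle q'\theta\rangle<\langle q\theta\rangle$ by minimality. So the fractions nearest to $\theta$ with denominators $q$ and $q'$ are different. Since $\langle q\theta\rangle\le4/(qM^2)$, this gives

$$1\le q\langle q'\theta\rangle+q'\langle q\theta\rangle\le2q'\langle q\theta\rangle\le\frac{8q'}{qM^2}.$$

Hence $q'\ge Mq$ for $M\ge8$. All elements of $\mathcal Q$ are at most $M^{3D-1}$, so $|\mathcal Q|\le3D$.

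*Step 2: Choice of a phase.* Let $J=\lfloor\sqrt M\rfloor$ and $\psi(t)=\arctan(1/t)/\pi$. We claim that some integer $j\in[J,2J]$ has $\langle q\psi(j)\rangle>10/M$ for all $q\in\mathcal Q$.

Otherwise, color each $j$ by a $q$ for which this fails. For large $M$, van der Waerden's theorem gives an arithmetic progression of length $6D+1$ in $[J,2J]$ with a single color $q$, whose step is bounded in terms of $D$. For $0\le k\le6D$, let $\Delta_k$ be the $k$-th forward difference of $q\psi$ along the progression, taken at its first point. Then $\langle\Delta_k\rangle\le2^k\cdot10/M$.

We have $|\psi^{(k)}(t)|\sim k!/(\pi t^{k+1})$ as $t\to\infty$. By the mean value theorem, $|\Delta_k|$ lies between two positive multiples of $qJ^{-k-1}$, with factors that only depend on $D$. So for large $M$, there is a least $k\le 6D$ with $|\Delta_k|\le\frac12$.

For this $k$, we have $\langle\Delta_k\rangle=|\Delta_k|\ge c_D/J$ with a constant $c_D>0$. This follows from $q\ge1$ if $k=0$, and from $|\Delta_{k-1}|>\frac12$ otherwise. As $M\ge J^2$, we get a contradiction for large $M$. We fix a $j$ as claimed.

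*Step 3: There are few critical times.* Let

$$S=\{1\le n\le K^D\mid\langle n\theta+\psi(j)\rangle\le2/n\}.$$

Suppose that $S$ has more than $M^2$ elements in $[N,2N)$ for a power of two $N\le K^D$. Pair each of them with the signed distance from $n\theta+\psi(j)$ to $\mathbb Z$. These pairs lie in $[N,2N)\times[-2/N,2/N]$, which we cut into an $M\times M$ grid. Two pairs share a cell, and their difference shows that $N$ is exceptional. For $q=q_N$ and any $n\in S\cap[N,2N)$, we get

$$\langle q\psi(j)\rangle\le q\langle n\theta+\psi(j)\rangle+n\langle q\theta\rangle\le\frac2M+\frac8M.$$

This contradicts Step 2. Hence $|S|\le M^2(1+D\log K)<K/8$ for large $M$.

*Step 4: Choice of the state.* For an integer $K<c\le2K$, let $y=\mathrm ic\,(j+\mathrm i)$, $z=K(j+\mathrm i)$, and $w=1$. This state has size at most $K^2$ and satisfies the guard. A violation at a time $1\le n\le K^D$ implies

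$$|nK\sin\alpha+c\cos\alpha|<1,\qquad\text{where }\alpha=\pi(n\theta+\psi(j)).$$

Then $|\sin\alpha|\le3/n$, so $n\in S$. Moreover $|\cos\alpha|\ge\frac14$, as otherwise the left-hand side would exceed $0.4K$. So each $n\in S$ excludes at most 8 values of $c$. Since $8|S|<K$, some $c$ has no violation up to time $K^D$. ∎

**Remark 3.4.** Condition (3) holds for Lebesgue-almost every $\gamma=\exp(\mathrm i\pi\theta)$. Schmidt [23] proved the following for nested intervals $I_1\supseteq I_2\supseteq\cdots$ of $\mathbb R/\mathbb Z$ whose lengths have a divergent sum: for almost all $\theta$, the number of $n\le N$ with $n\theta\in I_n$ is asymptotic to $\sum_{n\le N}|I_n|$.

For $z\ne0$, put $\psi=\arg(z)/\pi$. Apply this result to intervals of length $c/n$ with an endpoint at $-\psi$, and subtract the counts for different rational $c$. It follows that almost surely every real number is a limit of numbers $n(n\theta+\psi-a)$ with $a\in\mathbb Z$ and $n\to\infty$. Along a sequence with limit $-\operatorname{Im}(y/z)/\pi$, the expression in (3) tends to 0. For $z=0$, irrationality of $\theta$ suffices.

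We expect (3) to hold for $\gamma=(3+4\mathrm i)/5$ as well, but we have no proof.

## 4 Related Work and Conclusion

**Related Work:** The closest work is [17], which builds on the periodic rational eigenvalues of Kincaid et al. [16] and on the analysis of triangular loops in [9, 12]. The implementation of these techniques is described in [18]. We took chaining, stabilization, and the derivation of size bounds from this line of work. For real eigenvalues, the reduction of non-termination to an existential formula is due to [9].

Unlike the bounds of [12], those of Thm. 2.12 and 2.17 do not cover the terminating inputs of a non-terminating loop. For conjunctive linear loops, a computable bound of that kind would decide the Positivity Problem for linear recurrences [22].

Termination of conjunctive linear loops is decidable over $\mathbb R$ [24], $\mathbb Q$ [7], and $\mathbb Z$ [13, 21]. Over $\mathbb R$, this was recently extended to non-deterministic linear constraint loops [14]; see [4] for a survey. These are decision procedures, and Thm. 2.12 adds a tight runtime bound to the one over $\mathbb Z$. Linear runtime is known for loops with multiphase-linear ranking functions [3]. Constant runtime is decidable over $\mathbb R$ and $\mathbb Q$ for conjunctive linear loops with real eigenvalues [8].

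Hilbert's tenth problem was used earlier to prove undecidability for *non-linear* guards [25]. In Thm. 1.2(a), both the guard and the update are linear.

The description of sign patterns of simple recurrences by open subsets of a torus appears in [1]. Thm. 2.17 bounds the hitting time effectively and uniformly in the initial state. Loop (5) is inspired by the link between repeated complex roots and Diophantine approximation found by Ouaknine and Worrell [22].

**Conclusion:** Conjunctive linear loops admit a complete complexity analysis without any condition on their eigenvalues. For other solvable loops, it suffices that the repeated bases are periodic Perron.

Two questions remain. The dichotomy of Cor. 3.3 would hold in all degrees if Hilbert's tenth problem were undecidable over every real number field. A proof of (3) for $\gamma=(3+4\mathrm i)/5$ would show that Loop (5) is a terminating linear loop with super-polynomial runtime.
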